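# Sharp asymptotics for the regularity of subspace arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^n$ be a union of $k$ generic linear spaces of codimension at least $2$. We show that the Castelnuovo–Mumford regularity and the initial degree of $I_X$ lie within a distance, bounded in terms of $n$ alone, of the largest real root of the Hilbert polynomial of $I_X$. In pure codimension $c$ this gives $\operatorname{reg}(I_X)=\lambda_{n,c}k^{1/c}+O(1)$ with an explicit constant. For $c\ge3$ we determine the regularity and the Hilbert function exactly for a set of $k$ of density one. In characteristic zero we do so for all large $k$ when the spaces have dimension less than $n/3$.

## 1 Introduction

The Hilbert function of a generic union of lines is given by a theorem of Hartshorne and Hirschowitz [10]. For a union $X\subset\mathbb P^n$ of $k$ generic linear spaces of arbitrary dimensions, one knows the Hilbert polynomial $P$ of $I_X$ ([7], see also [6]), and the regularity of $I_X$ controls the degree from which $P$ equals the Hilbert function. The bound $\operatorname{reg}(I_X)\le k$ of Derksen and Sidman [8] was lowered by Conca and Tsakiris [5], and then to order $\sqrt k$ by Hong, Huang and Tsakiris [12]. The strongest result so far is in the sequel [13]: in pure codimension $c$,
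$$j_1\le \operatorname{reg}(I_X)\le\binom{n+c-3}{c-1}j_2,$$
where $j_1$ and $j_2$ are asymptotic to $(c!\,k)^{1/c}$. This determines the regularity up to a constant factor.

Let $\tau$ be the largest real root of $P$. The exact answer one hopes for is
$$\operatorname{HF}(I_X,d)=\begin{cases}0,& d\le\tau,\\ P(d),& d\ge\tau,\end{cases}\qquad \operatorname{reg}(I_X)=\lceil\tau\rceil+1. \tag{E}$$
We prove it up to an additive constant.

**Theorem 1.** *For $n\ge2$ and $\varepsilon>0$ there is $k_0$ with the following property. Let $X\subset \mathbb P^n$ be the reduced union of $k\ge k_0$ generic linear spaces, of any codimensions between $2$ and $n$. Put $\omega=0$ if all codimensions are at least $3$, and $\omega=n-2$ otherwise. Then*
$$\lceil\tau\rceil+1\le\operatorname{reg}(I_X)\le\lceil\tau+\omega+\varepsilon\rceil+1,\qquad \tau-\omega-\varepsilon<\operatorname{indeg}(I_X)\le\lfloor\tau\rfloor+1,$$
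*and $\operatorname{HF}(I_X,d)=P(d)$ for $d\ge\tau+\omega+\varepsilon$.*

**Corollary 2.** *For $2\le c\le n$, let $\lambda_{n,c}$ be the largest real root of*
$$\sum_{0\le i\le n/c}\frac{(-1)^i\,x^{n-ci}}{i!\,(n-ci)!}.$$

1. *If $X$ has pure codimension $c$, then $\operatorname{reg}(I_X)$ and $\operatorname{indeg}(I_X)$ are both $\lambda_{n,c}k^{1/c}+O(1)$.*
2. *If all codimensions are at least $c$, then $\operatorname{reg}(I_X)\le\lambda_{n,c}k^{1/c}+O(1)$.*
3. *In pure codimension $c\ge3$, (E) holds for a set of $k$ of natural density one.*

The number $\lambda_{n,2}$ is twice the largest zero of the Hermite polynomial $H_n$, so it is less than $2\sqrt{2n+1}$. It is the optimal replacement for the constant $(n-1)\sqrt2$ of [12]. For planes in $\mathbb P^4$ it equals $\sqrt{6+2\sqrt6}$, where [12] leaves the interval $[3,3\sqrt2]$.

In high codimension the exceptional values of $k$ can be removed.

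**Theorem 3.** *Assume characteristic zero. There is $d_0=d_0(n)$ such that every generic union $X\subset\mathbb P^n$ of linear spaces of dimension less than $n/3$ satisfies $\operatorname{HF}(I_X,d)=\max\{0,P(d)\}$ for $d\ge d_0$. In particular, (E) holds for such $X$ whenever $k$ is large.*

This proves, in large degree and in this range of dimensions, the conjecture of Carlini, Catalisano and Geramita [4] on disjoint generic linear spaces. We do not prove (E) for every large $k$ in general. What remains undecided is at most one degree when all codimensions are at least $3$, and at most $2n-3$ degrees otherwise.

Theorem 1 rests on the Horace method [10], used asymptotically in the spirit of Alexander and Hirschowitz [1]. The degeneration of a product of linear ideals into a hyperplane comes from [12, 13], and the generalized star configurations it produces are studied in [11]. Our additional step is to degenerate most of $X$ to a cone, and to show that the few remaining spaces shrink the gap between initial degree and regularity. Theorem 3 combines the stationarity argument of Blomenhofer and Casarotti [2, 3], collisions of two spaces as in [10], and Rado's theorem.

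After the preliminaries of §2, the three statements are proved in §3, §4 and §5.

## 2 Preliminaries

### 2.1 Basic notation

We work over an infinite field $\mathbb K$. After a field extension, we may assume that it is algebraically closed and of infinite transcendence degree. Linear forms are *generic* if their coefficients are algebraically independent over a field of definition of everything chosen earlier. Linear spaces that become empty on restriction are discarded. All constants may depend on $n$.

We write $H^+(\mathcal F)=0$ if $H^i(\mathcal F)=0$ for all $i>0$. For an ideal sheaf $\mathcal F$ and a hyperplane $H=\{y=0\}$, the *residual* $\mathcal F:y$ and the *trace* $\overline{\mathcal F}=\mathcal F\cdot\mathcal O_H$ fit in the exact sequence
$$0\to(\mathcal F:y)(-1)\to\mathcal F\to\overline{\mathcal F}\to0. \tag{1}$$

### 2.2 Regularity

**Proposition 4** ([8, Theorem 2.1]). *The ideal of a union of $k$ linear spaces has regularity at most $k$.*

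**Proposition 5** ([5, Proposition 22]). *Let $J$ be a non-zero saturated homogeneous ideal, and let $L_c$ be generated by $c$ generic linear forms. Then $\operatorname{reg}(J\cap L_{c+1})\le\operatorname{reg}(J\cap L_c)$ for $1\le c\le n$.*

The following facts are standard; see [14, Lecture 14] for the second.

**Lemma 6.** *Let $I$ be a saturated ideal with sheaf $\mathcal I$, and $z$ a linear form that is a non-zero divisor modulo $I$. Put $A=(I+(z))/(z)$ and $J=A^{\rm sat}$.*

1. *$A_d=J_d$ for $d\ge\operatorname{reg}(I)$.*
2. *If $d\ge\operatorname{reg}(J)$, then $H^i(\mathcal I(d))=0$ for $i\ge2$, and $\operatorname{reg}(I)\le d+1$ if and only if $H^1(\mathcal I(d))=0$.*

### 2.3 Hilbert polynomials and flat limits

Put $\nabla f(x)=f(x)-f(x-1)$.

**Lemma 7.** *Let $\mathcal B$ be an ideal sheaf and $M=V(u_1,\dots,u_c)$, where $u_1\neq0$ is any linear form and $u_2,\dots,u_c$ are generic. Then $\chi(\mathcal B\mathcal I_M(x))=(1-\nabla^c)\chi(\mathcal B(x))$.*

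*Proof.* Locally $u_2,\dots,u_c$ is a regular sequence on $\mathcal O/\mathcal B$, so $\operatorname{Tor}_i(\mathcal O/\mathcal B,\mathcal O_M)=0$ for $i\ge2$. Hence the Koszul complex of $u_1,\dots,u_c$ on $\mathcal B$ resolves $\mathcal B/\mathcal B\mathcal I_M$. ∎

To *move* a generic $M$ *into* $H=\{y=0\}$ is to replace $u_1$ by $y+\zeta u_1$ and let $\zeta\to0$. Suppose several factors of a product $\mathcal B\prod\mathcal I_M$ are moved in this way. The flat limit contains the product of the limits, and the two have the same Hilbert polynomial by Lemma 7. So they are equal.

An arrangement has *type* $\mathbf k=(k_2,k_3,\dots)$ if it has $k_e$ members of codimension $e$. The ideal sheaf of a generic arrangement is the product of the ideal sheaves of its members. Lemma 7 therefore recovers Derksen's formula [7] for its Hilbert polynomial in $\mathbb P^i$:
$$P_i(x)=\prod_e(1-\nabla^e)^{k_e}\binom{x+i}{i},\qquad \nabla P_i=P_{i-1}.$$

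### 2.4 The largest root

Give $x$ degree $1$ and $k_e$ degree $e$. Then $P_i$ has degree $i$, and its leading form $p_i$ is given by
$$\sum_{i\ge0}p_i(x)h^i=\exp\Big(xh-\sum_{e\ge2}k_eh^e\Big).$$
Set $P_i=p_i=0$ for $i<0$. Differentiation gives
$$p_i'=p_{i-1},\qquad i\,p_i=x\,p_{i-1}-\sum_e e\,k_e\,p_{i-e}. \tag{2}$$
We allow real $k_e\ge0$. Let $\rho_i$ be the largest real root of $p_i$, and put $\rho_0=0$.

**Lemma 8.** *Let $i\ge1$.*

1. *The root $\rho_i$ exists, and is continuous and homogeneous of degree $1$ in $\mathbf k$. Moreover $\rho_i\ge\rho_{i-1}$, with equality only if $k_2=\dots=k_i=0$.*
2. *For $x>\rho_i$ we have $(x-\rho_i)^i/i!\le p_i(x)\le(x-\rho_i)x^{i-1}$.*
3. *On $(\rho_i,\infty)$ the ratio $r_i=p_i/p_{i-1}$ is increasing, and $r_i\le(1-1/i)\,r_{i-1}$ if $i\ge2$.*

*Proof.* We induct on $i$, starting from $p_1=x$. By (2),
$$i\,p_i(\rho_{i-1})=-\sum_e ek_ep_{i-e}(\rho_{i-1})\le0.$$
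The inequality is strict if $k_i>0$. It is also strict if $k_e>0$ for some $e<i$, since then $\rho_{i-1}>\rho_{i-2}$. As $p_i$ is strictly increasing on $[\rho_{i-1},\infty)$, it has exactly one root there. This gives (1), and (2) follows by integration.

For (3), assume $r_{i-1}'\ge1/(i-1)$. Then $(r_{i-1}p_{i-1})'=(r_{i-1}'+1)p_{i-1}\ge\frac i{i-1}p_i'$. Integrating from $\rho_i$ gives $r_i\le(1-1/i)r_{i-1}$, whence $r_i'=1-r_i/r_{i-1}\ge1/i$. ∎

It follows that $k_e=O(\rho_i^e)$ for $e\le i$, and so
$$P_i(x)=p_i(x)+O\big((x+\rho_i)^{i-1}\big)\qquad(x\ge1). \tag{3}$$
The set of types $(k_2,\dots,k_n)$ with $\rho_n=1$ is compact. Hence there is $\eta_0>0$ such that $\rho_{n-1}\le(1-2\eta_0)\rho_n$ for all types. Thus $p_n'(x)$ is comparable to $x^{n-1}$ for $x\ge(1-\eta_0)\rho_n$. With (3), we obtain, uniformly as $\rho_n\to\infty$,
$$\tau=\rho_n+O(1),\qquad \frac{P_n(d)}{P_{n-1}(d)}=d-\tau+o(1)\quad\text{when }d-\tau=O(1). \tag{4}$$

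## 3 Proof of Theorem 1

### 3.1 Induction hypothesis

We induct on $n$. From smaller dimensions we use only the following consequence of Theorem 1, (4) and Proposition 4.

> **(IH)** For $j\le n-1$, the ideal of a generic arrangement of type $\mathbf k$ in $\mathbb P^j$ has regularity and initial degree $\rho_j+O(1)$.

For $j\le1$ this is the unit ideal, so (IH) is trivial when $n=2$.

### 3.2 Cone systems

Let $0\le m\le n-1$, $B=\mathbb K[x_0,\dots,x_m]$ and $S=B[z]$. Let $o\in\mathbb P^{m+1}=\operatorname{Proj}S$ be the point where all the $x_i$ vanish. The *level* of a linear space in $\mathbb P^{m+1}$ is its codimension minus one, so hyperplanes have level $0$ and points have level $m$.

For a finite family $\Gamma$ of linear spaces, and a simplicial complex $\Delta$ of subsets of $\Gamma$ with $\emptyset\in\Delta$, put
$$\mathcal I_\Gamma=\prod_{M\in\Gamma}\mathcal I_M,\qquad \mathcal D_\Delta=\sum_{\sigma\in\Delta}\mathcal I_{\Gamma\setminus\sigma}.$$
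For a homogeneous ideal $A\subseteq B$, let $\mathcal A$ be the sheaf of $AS$. Since $AS$ is saturated, $H^0(\mathcal A(D))=\bigoplus_{i\le D}z^{D-i}A_i$.

A *cone system* of dimension $m$ and degree $D$, with bounds $(C,\eta,r,\Lambda)$, consists of:

- the ideal $J\subseteq B$ of a generic arrangement of some type $\mathbf k$ in $\mathbb P^m$, with $\rho_m\le(1-\eta)D$;
- a homogeneous ideal $A$ and an integer $\mu$, with $J_{\ge\mu}\subseteq A\subseteq J_{\ge\mu-C}$ and $|D-\mu|\le r$;
- two disjoint families $\Sigma,\Gamma$ of generic linear spaces in $\mathbb P^{m+1}$, chosen after $A$, where $\Gamma$ has at most $\Lambda D^e$ members of each level $e$;
- a simplicial complex $\Delta$ on $\Gamma$ that contains every singleton.

Its sheaf is $\mathcal F=\mathcal A\,\mathcal I_\Sigma\,\mathcal D_\Delta$. The *auxiliary* family $\Gamma$ thus imposes conditions only where two of its members meet.

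Until §3.7, the symbols $O$ and $o$ refer to $D\to\infty$ with the bounds fixed, and are uniform over all systems.

A member of $\Sigma$ of level $e$ has *cost* $P_{m-e}(D)$ and *weight* $P_{m-e}(D)/P_m(D)$. By Lemma 8 and (3), its weight is comparable to $D^{-e}$. Let $w_e$ be the total weight of the members of level $e$, and put
$$V=h^0(\mathcal A(D)),\qquad \Phi=V-(\text{total cost of }\Sigma),\qquad v=\frac V{P_m(D)},\qquad\varphi=\frac\Phi{P_m(D)}.$$
For large $D$, (IH) gives $\mu-C\ge\operatorname{reg}(J)$. Hence $\operatorname{reg}(A)\le\mu$ and
$$\max\{D-\mu+1,\,0\}-o(1)\le v\le\max\{D-\mu+1+C,\,0\}. \tag{5}$$

We say that *margin $\theta$ suffices* for a system if $\varphi\ge\theta$ implies $H^+(\mathcal F(D))=0$, and $\varphi\le-\theta$ implies $H^0(\mathcal F(D))=0$.

**Proposition 9.** *Fix $m\le n-1$ and an integer $C\ge0$.*

*(i) There is an integer $\Theta_m=\Theta_m(C)$ such that, for all $\eta>0$, $r$ and $\Lambda$, margin $\Theta_m$ suffices once $D$ is large.*

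*(ii) Let $m\ge1$, $0<\varepsilon\le1$ and $\eta>0$. There is $W=W(m,C,\varepsilon,\eta)$ such that, for all $r$ and $\Lambda$, once $D$ is large:*

- *(a) margin $m-1+\varepsilon$ suffices if $w_1+\dots+w_m\ge W$;*
- *(b) margin $\varepsilon$ suffices if $w_2+\dots+w_m\ge W$.*

The margins in (ii) do not depend on $C$. This is what will shrink the gap between initial degree and regularity. The proof occupies §§3.3–3.6.

### 3.3 Local computations

Put $y=x_m$ and $H=\{y=0\}$ when $m\ge1$. Away from $o$, the sheaf $\mathcal A$ is the ideal of the cone over the arrangement of $J$.

Consider $y$, the equations of that arrangement, and the equations of the members of $\Sigma$ and $\Gamma$. Those of these linear forms that vanish at a given point other than $o$ are linearly independent. So, away from $o$, we may compute with monomial ideals in these forms as though the forms were variables. At $o$, none of the generic forms vanishes.

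In particular, let $\mathcal B$ be a monomial ideal in the generic forms, and let $\mathcal Q$ be a monomial ideal in these forms and $y$ that is the unit ideal at $o$. Then
$$(\mathcal A\mathcal B\mathcal Q):y=(\mathcal A:y)\,\mathcal B\,(\mathcal Q:y). \tag{6}$$

**Lemma 10.** *Let $A$ have saturation $J$, and let $\Delta'\subseteq\Delta$ be complexes on a generic family $\Gamma$. Then $\mathcal A\mathcal D_\Delta/\mathcal A\mathcal D_{\Delta'}$ has a filtration with quotients*
$$\mathcal A\,\mathcal I_{\Gamma\setminus\sigma}\cdot\mathcal O_{M_\sigma},\qquad M_\sigma=\bigcap_{M\in\sigma}M,\qquad\sigma\in\Delta\setminus\Delta'.$$
*If $\rho_m\le D$ and $\Gamma$ has $O(D^e)$ members of each level $e$, these sheaves have regularity at most $\rho_m+o(D)$.*

*Proof.* To a monomial attach the set of members of $\Gamma$ whose ideals do not contain it. The monomial lies in $\mathcal D_\Delta$ exactly when this set is in $\Delta$. Adding faces one at a time gives the filtration.

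Since $\sigma\ne\emptyset$, the space $M_\sigma$ misses $o$ and has dimension $j\le m$. The quotient is the ideal sheaf of a generic arrangement in $M_\sigma$, with $O(1)$ hyperplanes and $k_e+O(D^{e-1})$ members of codimension $e$ for $2\le e\le j$. Now apply (IH) and Lemma 8(1). ∎

**Lemma 11.** *If a cone system has $D\ge\mu$ and total weight $O(1)$, then $\chi(\mathcal F(D))=\Phi+O(D^{m-1})$.*

*Proof.* Put $\xi_M=\nabla^{\operatorname{codim}M}$. By Lemmas 7 and 10, $\chi(\mathcal F(x))$ is obtained from $\chi(\mathcal A(x))$ by applying
$$\sum_{\sigma\in\Delta}\ \prod_{M\in\sigma}\xi_M\prod_{M\in(\Sigma\cup\Gamma)\setminus\sigma}(1-\xi_M)=1-\sum_{M\in\Sigma}\xi_M+\cdots.$$
The omitted terms are products over at least two members, and those of total codimension at most $m+1$ have bounded coefficients. There are $O(D^{b-2})$ of them of total codimension $b$, and $\nabla^b\chi(\mathcal A(x))=P_{m+1-b}(x)$ for $b\ge1$. Finally, $\chi(\mathcal A(D))=V$. ∎

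### 3.4 Vanishing for the auxiliary family

**Lemma 12.** *Fix $\eta>0$ and $\Lambda$. Let $J,\Gamma,\Delta$ be as in a cone system. Suppose that $J_{\ge\mu}\subseteq A\subseteq J$ and $\rho_m+\eta D\le\mu\le D-m$. Then $H^+(\mathcal A\mathcal D_\Delta(D))=0$ for large $D$.*

*Proof.* Replacing $A$ by $J_{\ge\mu}$ gives a subsheaf whose quotient is supported at $o$, so we may take $A=J_{\ge\mu}$. By Lemma 10 we may also assume that $\Delta$ consists of the sets with at most one element. Write $\mathcal D=\mathcal D_\Delta$.

We induct on $m$. If $m=0$, then $\mathcal D=\mathcal O$ and the claim is clear. Let $m\ge1$.

*Removing the members of positive level.* The injective map
$$\mathcal C_\Gamma:\quad\bigoplus_{M\in\Gamma}\mathcal A\mathcal I_\Gamma\longrightarrow\mathcal A\mathcal I_\Gamma\oplus\bigoplus_{M\in\Gamma}\mathcal A\mathcal I_{\Gamma\setminus\{M\}},\qquad(f_M)\mapsto\Big(-\sum f_M,\ (f_M)\Big)$$
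has cokernel $\mathcal A\mathcal D$, as one checks on monomials. We regard it as a complex in degrees $-1$ and $0$.

Split the members of positive level into $\lfloor\eta D/2m\rfloor$ groups, each with $O(D^{e-1})$ members of level $e$. Move one group $G$ into $H$. By §2.3 the terms of $\mathcal C_\Gamma$ vary flatly. The map remains injective, so its cokernel also varies flatly. It therefore suffices to prove that the specialized complex, twisted by $D$, has no hypercohomology in positive degrees. Apply (1) termwise, $m$ times in succession, using (6).

At most $m$ members of $G$ pass through any point of $H$, so $\mathcal I_G:y^m=\mathcal O$. Thus the last residual is quasi-isomorphic to $\mathcal C_{\Gamma\setminus G}$, with $\mu$ and $D$ lowered by $m$.

For $0\le i<m$ and $G'\subseteq G$, the trace of $\mathcal I_{G'}:y^i$ is the ideal $\sum_{|\sigma|\le i}\mathcal I_{G'\setminus\sigma}$ formed on $H$. Hence the $i$-th trace complex contains the complex $\mathcal C$ of the family $\{M\cap H:M\in\Gamma\}$, with $\mu$ and $D$ lowered by $i$. Here Lemma 6(1) identifies the trace of $A:y^i$.

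This family is generic in $H$ and has $O(D^e)$ members of level $e$. So the subcomplex has no positive hypercohomology, by induction with $\eta/2$ in place of $\eta$. Both terms of the quotient complex have $H^+=0$ by Lemma 10. Thus the trace complexes have no positive hypercohomology.

Repeating this for every group, we reduce to the case where $\Gamma$ consists of $N\le\Lambda$ hyperplanes and $\mu\ge\rho_m+\eta D/2$.

*Hyperplanes.* We may assume $N\ge1$. Write the hyperplanes as $z=\ell_s(x)$, and let $Q\subset S$ be generated by the $N$ products $\prod_{s'\ne s}(z-\ell_{s'})$. Its sheaf is $\mathcal D$. The next step is the argument behind Green's partial elimination ideals [9].

The fibre of the finite $B$-module $S/Q$ at a point $a\ne0$ has dimension $N-\#\{\ell_1(a),\dots,\ell_N(a)\}$. This is at most $m$ by genericity. By Nakayama's lemma, $1,z,\dots,z^{m-1}$ generate $S/Q$ up to a module of finite length. So there is $\nu=\nu(N,m)$ such that, for every $g\in B_\nu$, the ideal $Q$ contains a form
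$$F_g=gz^m+(\text{terms of lower degree in }z).$$

Put $A'=J_{\ge\mu-N}$. The sheaf $\mathcal A'\mathcal I_\Gamma(D)\cong\mathcal A'(D-N)$ has $H^+=0$, and hence so does $\mathcal A'\mathcal D(D)$, by Lemma 10. It remains to show that
$$H^0(\mathcal A'\mathcal D(D))\longrightarrow H^0\big((\mathcal A'/\mathcal A)(D)\big)=\bigoplus_{\mu-N\le i<\mu}z^{D-i}J_i$$
is surjective. For such $i$ we have $J_i=B_\nu J_{i-\nu}$ by (IH), and $D-i\ge m$. If $f\in J_{i-\nu}$, then $z^{D-i-m}fF_g$ is a section of $\mathcal A'\cap\mathcal D=\mathcal A'\mathcal D$ whose leading term in $z$ is $z^{D-i}fg$. Surjectivity follows by triangularity. ∎

For $H^0$ a cruder statement is enough.

**Lemma 13.** *Let $0\le e\le m$ and $q\ge0$. A form in $S$ of degree at most $D$, and of degree at most $q$ in $z$, that vanishes on $(q+1)\binom{D+e}e$ generic spaces of level $e$ is zero.*

*Proof.* For $e=0$ the form is divisible by a form of degree $q+1$ in $z$. For $e\ge1$, move $(q+1)\binom{D+e-1}{e-1}$ of the spaces into $H$. The restriction of the form to $H$ vanishes by induction on $e$. Divide by $y$ and induct on $D$. ∎

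### 3.5 Traces of residuals

Consider a cone system with $m\ge1$ and no hyperplane in $\Sigma$. Choose subfamilies $\Sigma=\Sigma_0\supseteq\Sigma_1\supseteq\cdots$, and put $G_t=\Sigma_t\setminus\Sigma_{t+1}$.

At step $t$ we move $G_t$ into $H$ and apply (1). The ideal of $M\in G_t$ becomes $(y)+\mathcal P_M$, where $\mathcal P_M$ is generated by generic forms. By (6), the successive residuals are
$$\mathcal F_t=(\mathcal A:y^t)\,\mathcal I_{\Sigma_t}\mathcal D_\Delta\mathcal Q_t,\qquad\mathcal Q_0=\mathcal O,\qquad\mathcal Q_{t+1}=\Big(\mathcal Q_t\prod_{M\in G_t}\big((y)+\mathcal P_M\big)\Big):y,$$
taken in degree $D-t$. Induction on $t$ gives
$$\mathcal Q_t=\sum_\sigma y^{q_t(\sigma)}\prod_{M\notin\sigma}\mathcal P_M,\qquad q_t(\sigma)=\max_{0\le i\le t}\big(|\sigma\cap(G_{t-i}\cup\dots\cup G_{t-1})|-i\big),$$
where $\sigma$ and $M$ range over the subsets and members of $G_0\cup\dots\cup G_{t-1}$.

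Off $H$ this is the unit ideal. At a point of $H$, at most $m$ of the $\mathcal P_M$ are proper, and only sets $\sigma$ of such members matter. Hence $\mathcal Q_t$ depends only on $G_{t-m},\dots,G_{t-1}$, and equals $\mathcal O$ if these are empty. Its trace has the form $\mathcal D_{\Delta_t}$, where $\Delta_t=\{\sigma:q_t(\sigma)=0\}$ is a complex on $G_{t-m}\cup\dots\cup G_{t-1}$ that contains every singleton.

Also $J_{\ge\mu-t}\subseteq A:y^t\subseteq J_{\ge\mu-t-C}$. As long as $\mu-t\ge\operatorname{reg}(J)$, Lemma 6(1) gives the same inclusions modulo $y$, with the ideal of the hyperplane section in place of $J$.

So the trace at step $t$ is again the sheaf of a cone system, of dimension $m-1$ and degree $D-t$, with the same $C$ and $r$. Its main family consists of $G_t$ and the sections of $\Sigma_{t+1}$ by $H$. Its auxiliary family consists of $G_{t-m},\dots,G_{t-1}$ and the sections of $\Gamma$. Moving a space into $H$ lowers its level by one, while taking its section preserves the level. The bounds $\eta$ and $\Lambda$ for the trace will be checked below.

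Let $V_t,\Phi_t,v_t,\varphi_t$ be the quantities attached to $(A:y^t,\Sigma_t)$ in degree $D-t$, and let $f_t=v_t-\varphi_t$ be the weight of $\Sigma_t$. Let $\Phi_t',\varphi_t'$ be those of the trace. Since $\nabla P_i=P_{i-1}$,
$$\Phi_t=\Phi_{t+1}+\Phi_t'. \tag{7}$$

### 3.6 Proof of Proposition 9

We induct on $m$, and for each $m$ we prove (i) before (ii). We refer to the assertion on $H^+$ as the *positive case*, and to that on $H^0$ as the *negative case*. Put $\Theta_0=C+1$ and, for $m\ge1$,
$$\theta^*=\Theta_{m-1}+2m(C+2),\qquad\Theta_m=\theta^*+C+2.$$

In the negative case, dropping conditions only enlarges $H^0$. So we ignore all auxiliary families in that case, and in (i) we discard members until the total weight is $O(1)$. In the positive case the total weight is at most $v=O(1)$. In (ii) we may assume $|\varphi|<\Theta_m$, by (i).

**Step 1: points, in (ii).** Suppose $w_m\ge2\Theta_m$. By (i), the system obtained by deleting the points of $\Sigma$ has $H^+=0$. Generic points impose the maximal number of conditions on any space of forms. So $H^+(\mathcal F(D))=0$ if $\chi(\mathcal F(D))\ge0$, and $H^0(\mathcal F(D))=0$ if $\chi(\mathcal F(D))\le0$. By Lemma 11, margin $\varepsilon$ suffices.

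Taking $W\ge2\Theta_m$, this settles (a) for $m=1$ and (b) for $m\le2$. In the remaining cases we may assume $w_m<2\Theta_m$.

**Step 2: hyperplanes.** Suppose $\Sigma$ has $N$ hyperplanes. If $N>D-\mu+C$, then $\varphi\le0$ and $H^0(\mathcal F(D))=0$, so we are done. Otherwise delete them and lower $D$ by $N$. This does not change $\mathcal F(D)$ up to isomorphism, and the bounds become at worst $(C,\eta/2,r+C,2\Lambda)$, which we rename.

The number $\varphi$ changes by at most $C+o(1)$, and only by $o(1)$ if $D-N\ge\mu$. By (5), the latter holds in (ii) when $W$ is large.

If $m=0$, then $\Sigma$ is now empty, so the negative case cannot remain. In the positive case $\mathcal F(D)$ is a line bundle on $\mathbb P^1$ with a non-zero section, so $H^1=0$. From now on $m\ge1$.

**Step 3: choice of the $\Sigma_t$.** In (i), put $\theta=0$, $\varepsilon=1$ and $D^*=D$.

In (ii), put $\theta=m-1+\varepsilon/2$ for (a) and $\theta=\varepsilon/2$ for (b). Put $D^*=\lceil\rho_m+\eta_1D\rceil$, where $\eta_1>0$ is so small that $\theta^*P_m(D^*)\le\frac\varepsilon8P_m(D)$. By Lemma 8(2), $\eta_1$ can be chosen in terms of $m,C,\varepsilon,\eta$ only.

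Define
$$g(x)=\theta P_m(x)+\theta^*P_m(\min\{x,D^*\}),\qquad b_t=\begin{cases}g(D-t)+\frac\varepsilon8P_m(D)&\text{in the positive case,}\\-g(D-t)&\text{in the negative case.}\end{cases}$$

In the negative case, set aside a *reserve* subfamily of $\Sigma$ whose weight lies between $\varepsilon/16$ and $\varepsilon/8$. It stays in the residuals, but is omitted from the $\Sigma_t$ and from all counts. The hypotheses then give $\Phi_0\ge b_0$ in the positive case, and $\Phi_0\le b_0$ in the negative case.

Given $\Sigma_t$, start from $\Sigma_{t+1}=\Sigma_t$. Go through its members in order of increasing level, and delete each one whose deletion leaves $\Phi_{t+1}\le b_{t+1}$. Let $\gamma_t$ be the least cost of a member of $\Sigma_t$ in degree $D-t$. By construction,
$$\Phi_{t+1}\le b_{t+1}\ \text{ if }G_t\ne\emptyset,\qquad\Phi_{t+1}>b_{t+1}-\gamma_{t+1}\ \text{ if }\Sigma_{t+1}\ne\emptyset. \tag{8}$$

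We continue as long as $D-t\ge\rho_m+\eta_2D$. The small constant $\eta_2>0$ is chosen in Step 5, and may depend on all the bounds. In this range $P_i(D-t)$ is comparable to $D^i$ for $i\le m$, and $\gamma_t,\gamma_{t+1}\le P_{m-1}(D-t)$.

By Lemma 8(3), taking sections by $H$ multiplies weights by at most $1-1/m+o(1)$. Together with (5), this gives
$$\varphi_t'\ge\varphi_t+f_t/m-C-1\qquad\text{if }G_t=\emptyset. \tag{9}$$

Call $t$ *early* if $D-t>D^*$, and *late* otherwise. The ratio $|b_t-b_{t+1}|/P_{m-1}(D-t)$ equals $\theta$ for early $t$, and $\theta+\theta^*$ for late $t$.

**Step 4: the traces.** Early steps occur only in (ii), and we first collect two facts about them. Here $O_*(1)$ and $c_*>0$ denote constants that depend only on $m,C,\varepsilon,\eta$. For $D-t\ge D^*$, the quantities $P_i(D-t)/D^i$ are bounded above and below by such constants.

The first fact is that $|\Phi_t|\le(\Theta_m+m+1)P_m(D)$ whenever $D-t\ge D^*$. This holds for $t=0$. If it holds for $t$, then $\varphi_t=O_*(1)$, and (5) gives
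$$f_t\ge v_0-C-1-\varphi_t\ge W-O_*(1).$$
Take $W$ large. If $t$ is early and $G_t=\emptyset$, then (9) yields
$$\varphi_t'\ge\Theta_{m-1},\qquad\text{and hence}\qquad\Phi_{t+1}<\Phi_t. \tag{10}$$
By (8) and (10), $\min\{0,b_{t+1}-\gamma_{t+1}\}\le\Phi_{t+1}\le\max\{\Phi_t,b_{t+1}\}$. This proves the bound for $t+1$.

For the second fact, put $a=1$ in (a) and $a=2$ in (b). We claim that, for $D-t\ge D^*$,
$$\text{the members of }\Sigma_t\text{ of levels }a,\dots,m-1\text{ have weight at least }c_*W-O_*(1). \tag{11}$$
By Step 1, the points have weight $O_*(1)$. So (11) follows from the bound on $f_t$, unless $a=2$ and $\Sigma_t$ has a member of level $1$. In that case this member was passed over at every previous step. Therefore the members of higher level deleted at any one of those steps had total cost less than $P_{m-1}(D)$. There were at most $D$ steps, so these members had total initial weight $O_*(1)$. Now (11) follows from the hypothesis of (b).

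By (11) for $t+1$, the same estimate holds in every early trace. We choose $W$ so large that these traces meet the weight hypothesis of (ii) in dimension $m-1$, for the parameters $C,\varepsilon/4,\eta_1$. In (b), estimate (11) also shows that $\gamma_t,\gamma_{t+1}=O(D^{m-2})$ for early $t$.

*Positive case.* Suppose $G_t=\emptyset$. We claim that $\varphi_t'\ge\Theta_{m-1}$. For early $t$ this is (10). For late $t$ we have $\varphi_t\ge\theta^*-C-1$. Indeed, this follows from (8) and $\Phi_0\ge b_0$ if $\Sigma_t\neq\emptyset$, and from (5) and $v_0\ge\theta^*$ if $\Sigma_t=\emptyset$. So (9) proves the claim.

If instead $G_t\ne\emptyset$, then (7) and (8) give
$$\Phi_t'\ge b_t-b_{t+1}-\gamma_t. \tag{12}$$

*Negative case.* We check by induction that $\Phi_t\le b_t$. By (8), only steps with $G_t=\emptyset$ need attention. If $t$ is early, then (10) gives $\Phi_{t+1}<\Phi_t\le b_t\le b_{t+1}$. If $t$ is late, then $f_t\ge-\varphi_t\ge\theta^*$, so (9) gives $\varphi_t'\ge\varphi_t$. By (7), $\varphi_t$ is a weighted mean of $\varphi_t'$ and $\varphi_{t+1}$. Hence $\varphi_{t+1}\le\varphi_t\le-\theta-\theta^*$, as required.

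In particular $\Sigma_{t+1}$ is never empty, and (7) and (8) give
$$-\Phi_t'\ge b_{t+1}-b_t-\gamma_{t+1}. \tag{13}$$

Divide the right sides of (12) and (13) by $P_{m-1}(D-t)$. The result is at least $\Theta_{m-1}$ for late $t$. For early $t$ it is at least $m-2+\varepsilon/2$ in (a), and at least $\varepsilon/2-o(1)$ in (b).

It remains to check the bounds of the traces. We have $\rho_{m-1}\le(1-\eta_2)(D-t)$, and for early $t$ the same holds with $\eta_1$. In the positive case every $\Phi_t'$ is positive, so $G_t$ has total cost $O(D^{m-1})$. It therefore has $O(D^{e-1})$ members of level $e$, and these have level $e-1$ in $H$. This gives a uniform bound $\Lambda'$ for the auxiliary families.

By induction on $m$, every trace has $H^+=0$ in the positive case, and $H^0=0$ in the negative case.

**Step 5: the last residual.** In the positive case, suppose $\Sigma_t\ne\emptyset$. Then (8) gives $V_t\ge\Phi_t\ge\frac\varepsilon9P_m(D)$, while $V_t\le(r+C+1)P_m(D-t)$. If $\eta_2$ is small, Lemma 8(2) shows that this is impossible once $D-t\le\rho_m+2\eta_2D$.

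So $\Sigma_t$ is empty by then, and $\mathcal Q_t=\mathcal O$ after $m$ more steps. The residual is now $(\mathcal A:y^t)\mathcal D_\Delta$. Since $D-\mu\ge v_0-C-1\ge m$, Lemma 12 gives $H^+=0$.

In the negative case, stop when $D-t\le\rho_m+2\eta_2D$, and drop all conditions except the reserve. The reserve has at least $\delta D^e$ members of some level $e\ge1$, where $\delta>0$ is independent of $\eta_2$. For small $\eta_2$, it therefore contains $\lceil3\eta_2D\rceil$ disjoint groups, each of $(r+C+1)\binom{D+e-1}{e-1}$ members of level $e$.

Move one group into $H$ at each further step. All the sections involved have degree at most $r+C$ in $z$, so the traces vanish by Lemma 13. We are left with forms in $JS$ of degree at most $\rho_m-\eta_2D$, and these are zero by (IH).

In both cases, (1) and semicontinuity give the required vanishing for $\mathcal F(D)$. ∎

### 3.7 Degeneration to a cone

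We return to $\mathbb P^n$, so that $m=n-1$. Let $X'\cup X''$ be a generic arrangement. Put $I=I_{X'}$, $A=(I+(z))/(z)\subseteq B$ and $J=A^{\rm sat}$.

**Lemma 14.** *The sheaf $\mathcal A\mathcal I_{X''}$ is a flat limit of ideal sheaves of generic arrangements of the same type as $X'\cup X''$.*

*Proof.* Substitute $\zeta z$ for $z$ in $I$, and let $\zeta\to0$. The limit contains $AS$, which has the same Hilbert function as $I$ because $z$ is a non-zero divisor modulo $I$. The limit of the product with $\mathcal I_{X''}$ therefore contains $\mathcal A\mathcal I_{X''}$. By Lemma 7 the two have the same Hilbert polynomial. ∎

Fix a real type $\kappa$ with $\rho_n(\kappa)=1$. For real $t>0$, let $X_t$ be a generic arrangement of type $(\lfloor\kappa_et^e\rfloor)_e$. Put
$$\alpha(t)=\operatorname{indeg}(I_{X_t})\le\beta(t)=\operatorname{reg}(I_{X_t}).$$
The arrangement $X$ of Theorem 1 is $X_T$, for $T=\rho_n(\mathbf k)$ and $\kappa_e=k_e/T^e$. Moreover $T\to\infty$ as $k\to\infty$. All estimates below are uniform in $\kappa$, which ranges over a compact set.

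For a fixed integer $R$, write $X_{t+R}=X_t\cup X''$ and apply Lemma 14. By Lemma 6(1),
$$J_{\ge\beta(t)}\subseteq A\subseteq J_{\ge\alpha(t)}.$$
We shall use cone systems with $\Sigma=X''$, $\Gamma=\emptyset$ and $\eta=\eta_0$.

The arrangement $X''$ has $e\kappa_eRt^{e-1}+O(t^{e-2})$ members of codimension $e$. In a degree $D\ge t-o(t)$, its weight is therefore
$$R\sum_e e\,\kappa_e\frac{p_{n-e}(D/t)}{p_{n-1}(D/t)}+o(1),$$
where the $p_i$ are those of type $\kappa$. By (2), the sum equals $1$ at $D=t$, and by Lemma 8(3) it decreases in $D$. Thus
$$\text{the weight of }X''\text{ is }\ R+o(1)\ \text{ if }D=t+o(t),\quad\text{and at most }\ R+o(1)\ \text{ if }D\ge t. \tag{14}$$

To prove $H^0=0$ we may enlarge $A$. To prove $H^+=0$ we may truncate it, since this changes the sheaf only at $o$. Finally, if $D\ge t-o(t)$ and $H^+(\mathcal A\mathcal I_{X''}(D))=0$, then Lemma 6(2) and (IH) give $\beta(t+R)\le D+1$.

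### 3.8 Bounding the regularity and the initial degree

**Lemma 15.** *Both $\alpha(t)$ and $\beta(t)$ are $t+o(t)$.*

*Proof.* Let $\Theta=\Theta_{n-1}(0)$, fix $R>\Theta+2$, and let $t$ be large.

Put $\mu=\max\{\beta(t),\lceil t\rceil\}$. By (14), the system with ideal $J_{\ge\mu}\subseteq A$ has $\varphi\ge\Theta$ in degree $\mu+R+\Theta$. Proposition 9(i) gives
$$\beta(t+R)\le\max\{\beta(t),t\}+R+\Theta+2.$$

Next put $j=R-\Theta-2$. The system with ideal $J_{\ge\lceil t\rceil}$ has $\varphi\le-\Theta$ in degree $\lceil t\rceil+j$, so it has no non-zero sections. Let $\alpha'=\min\{\alpha(t),\lceil t\rceil\}$. Multiplication by $x_0^{\lceil t\rceil-\alpha'}$ embeds $H^0(\mathcal A\mathcal I_{X''}(\alpha'+j))$ in the space of sections of that system. Hence
$$\alpha(t+R)\ge\min\{\alpha(t),t\}+R-\Theta-1.$$

Iterate both inequalities, using Proposition 4 to bound the initial values. We find that $\beta(t)-t$ and $t-\alpha(t)$ are at most $(\Theta+2)t/R+O_R(1)$. Since $R$ is arbitrary, the lemma follows. ∎

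**Lemma 16.** *For large $t$ we have $\beta(t)-\alpha(t)\le2n$ and $\beta(t)=t+O(1)$.*

*Proof.* Put $C=2n$. Take $W$ from Proposition 9(ii) with $\varepsilon=1/2$, and fix $R\ge\max\{2W,4n\}$. By Lemma 15 and (14), margin $n-3/2$ suffices for the two systems below.

Write $\alpha=\alpha(t)$ and $\beta=\max\{\beta(t),\alpha+C\}$, and set
$$s_-=\sum_{i=\alpha}^{\alpha+C-1}\frac{\dim A_i}{P_{n-1}(t)},\qquad s_+=\sum_{i=\beta-C}^{\beta-1}\frac{\dim A_i}{P_{n-1}(t)}.$$
Since $\dim A_i$ is non-decreasing in $i$, we have $0\le s_-\le s_+\le C+o(1)$.

The system with ideal $A_{\ge\beta-C}$ and $\mu=\beta$ has
$$\varphi=D-\beta+1+s_+-R+o(1).$$
So $H^+=0$ in degree $D_+=\beta+R+n-2-\lfloor s_+\rfloor$.

The system with ideal $A+J_{\ge\alpha+C}$ and $\mu=\alpha+C$ has
$$\varphi=D-\alpha-C+1+s_--R+o(1).$$
So $H^0=0$ in degree $D_-=\alpha+C+R-n-1-\lfloor s_-\rfloor$.

Consequently,
$$\beta(t+R)-\alpha(t+R)\le D_+-D_-\le\max\{\beta(t)-\alpha(t),\,C\}-1.$$
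This holds for all $t\ge t_1$, say. By Proposition 4, the difference $\beta(t)-\alpha(t)$ is uniformly bounded on $[t_1,t_1+R]$. After boundedly many steps it is therefore at most $C$, and it stays so.

For such $t$,
$$0\le P_n(\beta(t))=\sum_{i=\alpha(t)}^{\beta(t)}\dim A_i=O(t^{n-1}).$$
Lemma 15 and (3) now give $\beta(t)=t+O(1)$. ∎

We can now finish the proof of Theorem 1. We may assume $\varepsilon\le1$. Take $W$ from Proposition 9(ii) for $C=2n$ and $\varepsilon/2$. Fix a large $R\ge2W$, and put $t=T-R$.

By Lemma 16, the ideal $A$ itself defines a cone system with $\mu=\beta(t)$. Every integer $D$ with $|D-\tau|\le n+1$ satisfies $0\le D-\mu=O(1)$. For such $D$, Lemma 11, Lemma 14 and (4) give
$$\varphi=D-\tau+o(1).$$
By (14), Proposition 9(ii)(a) applies. If all codimensions are at least $3$, then all levels are at least $2$, and (b) applies as well.

Hence $H^0(\mathcal I_X(D))=0$ for $D=\lfloor\tau-\omega-\varepsilon\rfloor$, and $H^+(\mathcal I_X(D))=0$ for $D=\lceil\tau+\omega+\varepsilon\rceil$. The first gives the lower bound on the initial degree. By Lemma 6(2), the second gives the upper bound on the regularity and the statement on the Hilbert function.

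For the other two bounds, Lemma 6(2) gives $P(d)=h^0(\mathcal I_X(d))-h^1(\mathcal I_X(d))$ for $d$ near $\tau$. The polynomial $P$ is increasing there. Thus $P(\lfloor\tau\rfloor+1)>0$, so $\operatorname{indeg}(I_X)\le\lfloor\tau\rfloor+1$. Likewise $P(\lceil\tau\rceil-1)<0$, so $H^1(\mathcal I_X(\lceil\tau\rceil-1))\ne0$ and $\operatorname{reg}(I_X)\ge\lceil\tau\rceil+1$. ∎

## 4 Proof of Corollary 2

The polynomial in the statement is $p_n$ for the type with $k_c=1$ and all other entries zero. By homogeneity, $\rho_n=\lambda_{n,c}k^{1/c}$ in pure codimension $c$. So (1) follows from Theorem 1 and (4). Part (2) follows from (1) by repeated use of Proposition 5.

For (3), note that $k^{-n/c}P(k^{1/c}x)$ is a polynomial in $x$ and $k^{-1/c}$. At $k^{-1/c}=0$ it has the simple root $\lambda_{n,c}$. The implicit function theorem gives
$$\tau=\lambda_{n,c}k^{1/c}+\gamma+o(1)$$
for some constant $\gamma$. By Fejér's theorem, this sequence is equidistributed modulo $1$. For $0<\varepsilon<1/2$, the values of $k$ for which $\tau$ lies within $\varepsilon$ of an integer thus have density $2\varepsilon$. For all other large $k$, Theorem 1 with $\omega=0$ gives (E). Now let $\varepsilon\to0$. ∎

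## 5 Proof of Theorem 3

### 5.1 Generic translates

The next lemma is a form of the stationarity argument of [2, 3], which goes back to Ådlandsvik and Nenashev. We include the proof.

**Lemma 17.** *Let $U$ be an irreducible finite-dimensional representation of $\mathrm{GL}_{n+1}$, and let $U_1,\dots,U_q$ be subspaces of dimension at most $w$. Consider a family of generic translates of the $U_i$, repetitions allowed, whose dimensions add up to $s$. The family is independent if $s\le\dim U-qw^2$, and it spans $U$ if $s\ge\dim U+qw^2$.*

*Proof.* Call $i$ the *kind* of a translate of $U_i$. We first show that a dependent family can be made to span by adding fewer than $w$ generic members, of kinds that already occur in it.

Some member $F$ meets the sum of the others non-trivially. Keep adding generic members of the kinds of those others, as long as one such addition increases the intersection with $F$. After fewer than $w$ additions, no single addition increases it. Call the resulting intersection $F_0\neq0$.

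If one summand is replaced by a new generic translate, the intersection is still $F_0$, because both intersections equal the one obtained by keeping both translates. Replacing the summands one at a time, we get $F_0\subseteq F'$, where $F'$ is the sum of an entirely new generic family of the same kinds. Hence $F_0\subseteq gF'$ for generic $g$, and so for all $g$. By irreducibility, $F'=U$.

Thus a dependent family has $\dim U<s+w^2$, which proves the first assertion. For the second, delete $w$ members of each kind, or all members of that kind if there are fewer. If the remaining family is independent, it spans by a dimension count. If it is dependent, the original family spans by what we have just shown. ∎

### 5.2 Collisions

Let $m$ be the largest integer less than $n/3$, so that $n-2m\ge2$. In characteristic zero, $U=S_d^*$ is irreducible. We regard linear spaces as subspaces of $\mathbb K^{n+1}$, and use three sorts of subspaces of $U$:

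- the conditions for vanishing on a space of projective dimension at most $m$;
- the conditions for vanishing on $Z=L\cup L'$, where $L,L'$ are two such spaces with $L\cap L'=\mathbb Ka$ and $a\neq0$;
- the conditions for $Z$, together with $f\mapsto\partial_uf(a)$ and $f\mapsto\partial_{u'}f(a)$, where $u,u'$ are independent modulo $L+L'$.

The union $Z$ imposes one condition fewer than two disjoint spaces of the same dimensions, and the two derivatives add two conditions. Up to translation, the number $q$ of these subspaces is bounded in terms of $n$. Their dimensions are at most $w=2\binom{d+m}m+1$. Put $\delta=qw^2$, so that $4\le\delta=O(d^{2m})$.

The members of $X$ are disjoint. So $P(d)$ is $\dim S_d$ minus the sum of the numbers of conditions they impose separately, and $\operatorname{HF}(I_X,d)\ge\max\{0,P(d)\}$. If $|P(d)|\ge\delta$, Lemma 17 gives equality.

Suppose then that $|P(d)|<\delta$, and put $N=5\delta$. We have $k\ge(\dim S_d-\delta)/w$. Since $n-m>2m$, this is at least $2N$ for large $d$. Replace $N$ disjoint pairs of members of $X$ by generic translates $Z_1,\dots,Z_N$ of the corresponding unions $Z$, with data $a_i,u_i,u_i'$.

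Let $F\subseteq S_d$ be the space of forms vanishing on the new arrangement. By Lemma 17,
$$E:=\dim F=P(d)+N>4\delta.$$

### 5.3 Choosing the directions

For $T\subseteq\{1,\dots,N\}$, let $\operatorname{rk}(T)$ be the rank on $F$ of the $2|T|$ derivatives attached to the $Z_i$ with $i\in T$. We apply Lemma 17 in three ranges.

- If $E-2|T|\ge\delta$, then $\operatorname{rk}(T)=2|T|$.
- If $E-2|T|\le-\delta$, then $\operatorname{rk}(T)=E$.
- Otherwise, passing to a largest subset in the first range gives $\operatorname{rk}(T)\ge E-\delta-2\ge(E+\delta)/2\ge|T|$.

Rado's theorem, in its deficiency form [15, §11.2], says that the largest rank obtainable by choosing one vector from each of $N$ finite sets is $\min_T(\operatorname{rk}(T)+N-|T|)$. Here this number is at least $\min\{N,E\}$. After relabelling, we may therefore assume that
$$F'=\{f\in F:\ \partial_{u_i}f(a_i)=0\text{ for all }i\}$$
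has dimension at most $E-\min\{N,E\}=\max\{0,P(d)\}$.

Now separate each pair, by replacing $a_i$ with $a_i+\zeta u_i$ in a basis of $L_i'$. A form vanishing on the deformed arrangement vanishes at both $a_i$ and $a_i+\zeta u_i$. So the limit, as $\zeta\to0$, of the spaces of such forms is contained in $F'$. By semicontinuity, $\operatorname{HF}(I_X,d)\le\max\{0,P(d)\}$. This proves the first assertion of Theorem 3.

For large $k$ we have $\lfloor\tau\rfloor\ge d_0$ and $P(\lfloor\tau\rfloor)\le0$. Thus $I_X$ vanishes in degrees at most $\tau$, and has Hilbert function $P$ in degrees at least $\tau$. Lemma 6(2) then gives $\operatorname{reg}(I_X)\le\lceil\tau\rceil+1$, and Theorem 1 gives the reverse inequality. ∎
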